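\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathcal M}
\newcommand{\cell}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\oM}{\overline M}
\newcommand{\Cc}{\check C}
\newcommand{\s}{\sigma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
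\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\relint}{int}

\title[Finite dualizing complexes]{Finite dualizing complexes of toric face rings and binomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okazaki and Yanagawa represented the dualizing complex of a cone-wise normal toric face ring by a complex whose term in degree $-i$ is a finite sum of $i$-dimensional normal semigroup rings. We show that the normality assumption can be dropped once iterated extensions are allowed. For any toric face ring, and any quotient of it by a monomial ideal, we give such a complex with an explicit basis and differential. We also prove that a complex of this shape exists for every quotient of a polynomial ring by a binomial ideal, and we determine the modules which admit one.
\end{abstract}

\maketitle

\section{Introduction}

A toric face ring $R=\kk[\MM]$ over a field $\kk$ is obtained by gluing affine semigroup rings $\kk[M_\s]$ along the cells $\s$ of a finite regular cell complex $\cell$. In general it carries no useful grading. Okazaki and Yanagawa \cite[Theorem~5.2]{OY} proved that, if all $\kk[M_\s]$ are normal, then the normalized dualizing complex $D^\bullet_R$ is quasi-isomorphic to
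\begin{equation}\label{OY}
0\to I^{-d}\to\cdots\to I^0\to0,\qquad I^{-i}=\bigoplus_{\dim\s=i-1}\kk[M_\s].
\end{equation}
Here $I^{-i}$ is a finitely generated Cohen--Macaulay module of dimension $i$.

Yanagawa extended this result in two directions. In \cite{Y3} he replaced each $\kk[M_\s]$ by its normalization, and showed that the resulting complex represents $D_R^\bullet$ if and only if $R$ is seminormal. In \cite{Y1} he showed, for an arbitrary toric face ring, that the Matlis dual $J^\bullet$ of a \v Cech complex represents $D_R^\bullet$; the graded cases are due to Ishida \cite{Is} and Ichim--R\"omer \cite{IR}. The terms of $J^\bullet$ are not finitely generated when $\dim R>0$. Our purpose is to obtain a finite complex like \eqref{OY} without any normality or seminormality assumption.

\smallskip

Let $|\MM|=\bigcup_\s M_\s$ be the set of exponents of the monomials of $R$, let $C_\s$ be the cone spanned by $M_\s$, and set
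$$\oM_\s:=\ZZ M_\s\cap C_\s,\qquad W_\s:=\ZZ M_\s\cap\relint C_\s,$$
where $\relint$ is the relative interior. If $R$ is seminormal, $|\MM|$ is the disjoint union of the sets $W_\s$. In general we use translates of them. Let $\fa$ be a monomial ideal, possibly zero, with set of exponents $U$. A \emph{cone decomposition} is a partition
$$|\MM|\setminus U=\bigsqcup_{\s\in\cell}\ \bigsqcup_{b\in B_\s}(b+W_\s),\qquad B_\s\text{ finite},$$
such that multiplying by a monomial can only enlarge the label $\s$ (Definition~\ref{cone dec}).

\begin{thm}\label{intro1}
Let $R$ be any toric face ring and $\fa$ any monomial ideal. Cone decompositions exist, and for each of them $D^\bullet_{R/\fa}$ is quasi-isomorphic to the complex $I^\bullet$ with
$$I^{-i}=\bigoplus_{\dim\s=i-1}I_\s,\qquad I_\s=\bigoplus_{b\in B_\s}\ \bigoplus_{v\in\oM_\s-b}\kk\,e^v_\s,$$
whose module structure and differential are given by \eqref{action} and \eqref{diff}. The module $I_\s$ has a filtration with $\#B_\s$ factors, each isomorphic to the normal semigroup ring $\kk[\oM_\s]$. In particular, $I^{-i}$ is zero or a finitely generated Cohen--Macaulay module of dimension $i$.
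\end{thm}

The choice $B_\s=\{0\}$ gives the complexes of \cite{OY} and \cite{Y3}. We do not require the intersection property of $\cell$, so the description of the dualizing complex for simplicial posets in \cite{Y2} is also a special case. The proof uses none of these results.

The shape of $I^\bullet$ persists far beyond toric face rings. We call a module an \emph{iterated extension} of $X$ if it has a finite filtration with all factors isomorphic to $X$.

\begin{thm}\label{intro2}
Let $R$ be the quotient of a polynomial ring over $\kk$ by any binomial ideal; for instance, $R$ may be the algebra of any finitely generated commutative monoid. Then $D_R^\bullet$ has a quasi-isomorphic subcomplex $I^\bullet$ with
$$I^{-i}=\bigoplus_{\dim R/\p=i}I_\p .$$
Here $\p$ runs over finitely many primes, $I_\p$ is an iterated extension of the normalization of $R/\p$, and this normalization is a normal affine semigroup ring over a finite extension of $\kk$.
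\end{thm}

Theorem~\ref{binomial} characterizes the modules whose duals have this form. Extensions cannot be replaced by direct sums (Example~\ref{curve}), and there are affine domains with no finite Cohen--Macaulay model at all (Example~\ref{limits}). The complex in Theorem~\ref{intro2} is constructed recursively, and we have no closed formula for its differential in that generality.

On the way we show that the dual of the \v Cech complex, suitably restricted, is a dualizing complex for \emph{every} finitely generated algebra (Theorem~\ref{restricted}). This gives one answer to the problem, raised in \cite[\S1]{Y1}, of finding further rings with such a description. For \v Cech-type complexes computing local cohomology over cellular binomial quotients, see \cite{MOY}.

\medskip

\noindent\textbf{Convention.} For $S=\kk[x_1,\dots,x_n]$, let $D_S^\bullet$ be the minimal injective resolution of $S[n]$. Thus $D_S^{-i}$ is the sum of the injective hulls of the $S/\p$ with $\dim S/\p=i$. For a quotient ring $R$ of $S$, we take $D_R^\bullet=\Hom_S(R,D_S^\bullet)$. We call two complexes quasi-isomorphic if they are isomorphic in the derived category. The differential of a $\kk$-dual complex is the transpose.

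\section{Toric face rings}

Let $\cell$ be a finite regular cell complex with $\emptyset\in\cell$, ordered by inclusion of closures. Fix an incidence function $\varepsilon$ on it, and put $r(\s):=\dim\s+1$.

\begin{dfn}[cf.\ \cite{BKR,OY}]
A \emph{monoidal complex} $\MM$ on $\cell$ consists of positive affine semigroups $M_\s$ of rank $r(\s)$, and injective homomorphisms $M_\tau\to M_\s$ for $\tau\le\s$, compatible with composition. We require that they identify the $M_\tau$ with $\tau\le\s$ bijectively with the faces of $M_\s$. The \emph{toric face ring} of $\MM$ is
$$R=\kk[\MM]:=\varprojlim_{\s\in\cell}\kk[M_\s],$$
where $\kk[M_\s]\to\kk[M_\tau]$ kills the monomials outside $M_\tau$.
\end{dfn}

Set $|\MM|:=\varinjlim M_\s$. Each $a\in|\MM|$ lies in $\relint C_\s$ for a unique cell $\s=:\supp a$. Let $t^a\in R$ be the element whose $\s$-component is $t^a$ if $a\in M_\s$, and is $0$ otherwise. These \emph{monomials} form a basis of $R$. Comparing components, we get
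\begin{equation}\label{product}
t^at^c=\sum_\rho t^{a+_\rho c},
\end{equation}
where $\rho$ runs over the minimal upper bounds of $\supp a$ and $\supp c$, and $+_\rho$ is the addition of $M_\rho$. If $\cell$ has the intersection property, there is at most one such $\rho$, and $R$ is the ring studied in \cite{OY}. If all $M_\s$ are free, $R$ is the face ring of a simplicial poset \cite[Lemma~2.5]{LP}.

The ring $R$ is a finitely generated $\kk$-algebra. Indeed, finitely many monomials generate a subalgebra which surjects onto every $\kk[M_\s]$, and $R\subset\prod_\s\kk[M_\s]$ is a finite module over it. Let $\m$ be the maximal ideal spanned by the $t^a$ with $a\neq0$.

A subset $U\subset|\MM|$ is an \emph{ideal} if $(U\cap M_\s)+M_\s\subset U$ for all $\s$. The \emph{monomial ideals} of $R$ are the spans of such sets.

For each $\s$, fix $c_\s\in M_\s\cap\relint C_\s$; in particular $c_\emptyset=0$. Since $M_\s$ contains a translate of $\oM_\s$, for any $w\in\ZZ M_\s$ we have
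\begin{equation}\label{deep}
w+mc_\s+\oM_\s\subset M_\s\qquad(m\gg0).
\end{equation}
The same holds for any other interior element of $M_\s$ in place of $c_\s$.

Set $\St(\s):=\{a\in|\MM|\mid\supp a\ge\s\}$. For $a\in\St(\s)$ and $c\in M_\s$, the sum $a+c$ is defined and has the same support as $a$, and $t^at^c=t^{a+c}$. Let $Q_\s\supset\St(\s)$ be the set of formal differences $a-c$ of such elements, where $a-c=a'-c'$ means $a+c'=a'+c$. The group $\ZZ M_\s$ acts freely on $Q_\s$, and we call its orbits \emph{$\s$-cosets}. Each $\s$-coset has a well-defined support. For $\rho\ge\s$, the union of the $\s$-cosets with support $\le\rho$ is identified with $M_\rho-M_\s\subset\ZZ M_\rho$. We say that an ideal $U$ \emph{meets} a $\s$-coset if the coset contains an element of $U\cap\St(\s)$.

Put $y_\s:=t^{c_\s}$ and $R_\s:=R[y_\s^{-1}]$. The span of $\St(\s)$ is an ideal which contains $y_\s$, and $y_\s$ acts on its basis by translation. Hence $R_\s$ has the basis $\{t^u\mid u\in Q_\s\}$. The localization of a monomial ideal is spanned by the $\s$-cosets which its set of exponents meets. All $t^c$ with $c\in M_\s$ are units in $R_\s$, so there are natural maps $R_\tau\to R_\s$ for $\tau\le\s$. With the signs $\varepsilon(\s,\tau)$, they form the cellular \v Cech complex
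$$L^\bullet,\qquad L^i:=\bigoplus_{r(\s)=i}R_\s .$$

For $-v\in Q_\s$, let $e_\s^v\in\Hom_\kk(R_\s,\kk)$ be the coefficient of $t^{-v}$. If $v\in M_\s-M_\rho$ with $\rho\geq\s$, then $e_\s^v$ factors through $R_\s\otimes_R\kk[M_\rho]=\kk[M_\rho-M_\s]$. Computing there, we find
\begin{align}
t^ae_\s^v&=\begin{cases}e_\s^{v+a}&\text{if $a\in M_\rho$ and $v+a\in M_\s-M_\rho$,}\\0&\text{otherwise,}\end{cases}\label{action}\\
\partial e_\s^v&=\sum_{\substack{\tau<\s,\ r(\tau)=r(\s)-1\\ v\in M_\tau-M_\rho}}\varepsilon(\s,\tau)\,e_\tau^v.\label{diff}
\end{align}
So the $e_\s^v$ span a subcomplex $J^\bullet$ of $\Hom_\kk(L^\bullet,\kk)$. Under the intersection property, it is the complex of \cite{Y1}.

For monomial ideals $\fb\subset\fb'$, the complex $L^\bullet\otimes_R(\fb'/\fb)$ has a monomial basis. Let $J^\bullet(\fb'/\fb)$ be the span of the dual basis. Then $J^\bullet(R/\fb)$ is the subcomplex of $J^\bullet$ of functionals vanishing on $L^\bullet\otimes_R\fb$, and
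$$J^\bullet(\fb'/\fb)=J^\bullet(R/\fb)/J^\bullet(R/\fb').$$

\section{\v Cech complexes and their duals}

Let $S=\kk[x_1,\dots,x_n]$, and let $N$ be an $S$-module. For $F\subset\{1,\dots,n\}$, write $N_F$ for the localization at $\prod_{j\in F}x_j$. Let $\Cc(N)$ be the usual \v Cech complex, with $\Cc^i(N)=\bigoplus_{\#F=i}N_F$.

\begin{dfn}
A $\kk$-linear map $\phi:N_F\to\kk$ is \emph{restricted} if, for each $z\in N_F$, we have $\phi(x^{-u}z)=0$ for all but finitely many $u\in\NN^F$.
\end{dfn}

The restricted functionals form a subcomplex $\Cc(N)^\circ$ of $\Hom_\kk(\Cc(N),\kk)$. The next result is elementary. It may be viewed as a coordinate form of duality for coherent cohomology with compact supports (cf.\ \cite{Ha}).

\begin{thm}\label{restricted}
The complex $\Cc(S)^\circ$ is an injective resolution of $S[n]$, and $\Cc(N)^\circ\cong\Hom_S(N,\Cc(S)^\circ)$ naturally in $N$. Hence $\Cc(R)^\circ$ is quasi-isomorphic to $D_R^\bullet$, as a complex of $R$-modules, for every quotient ring $R$ of $S$.
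\end{thm}

\begin{proof}
Fix $F$ and put $A:=\kk[x_j^{-1}\mid j\in F]$. The functionals on $A$ which vanish on almost all monomials form the injective hull $E$ of the residue field of $A$ at the origin. The adjunction $\Hom_\kk(N_F,\kk)=\Hom_A(N_F,\Hom_\kk(A,\kk))$ identifies the restricted functionals with
$$\Hom_A(N_F,E)=\Hom_S(N,\Hom_A(S_F,E)).$$
This functor is exact in $N$. So it remains to compute the cohomology of $\Cc(S)^\circ$.

A restricted functional on $S_F$ is a function on $\{u\in\ZZ^n\mid u_j\ge0\text{ for }j\notin F\}$ whose support meets each translate of $-\NN^n$ in a finite set. For $G\subset\{1,\dots,n\}$, let $\Phi_G$ be the space of functions with this finiteness property on the orthant $\{u\mid u_j<0\Leftrightarrow j\in G\}$. As a complex of vector spaces, $\Cc(S)^\circ$ is the direct sum over $G$ of complexes with one copy of $\Phi_G$ for each $F\supset G$ and with the simplicial differential. Such a summand is exact unless $G=\{1,\dots,n\}$. The remaining summand lies in degree $-n$ and consists of the finitely supported functions on the negative orthant. It is the free $S$-module generated by the coefficient of $(x_1\cdots x_n)^{-1}$.

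Finally, two injective resolutions of $S[n]$ are homotopy equivalent, and this gives the last assertion.
\end{proof}

\begin{lem}\label{graded}
Let $S$ be graded by a lattice, so that the variables are homogeneous and some linear form is positive on all their degrees. If $N$ is a finitely generated graded module, then the graded $\kk$-dual $\Cc(N)^\vee$ is a quasi-isomorphic subcomplex of $\Cc(N)^\circ$.
\end{lem}

\begin{proof}
Only finitely many $u\in\NN^F$ have a given degree, so homogeneous functionals are restricted. For $N=S$, the decomposition into orthants applies to both complexes, and they agree on the negative orthant. Both functors are exact, so a finite graded free resolution of $N$ gives the general case.
\end{proof}

Now let $R=\kk[\MM]$, and choose a surjection $S\to R$ with $x_j\mapsto t^{a_j}$, $a_j\ne0$. For $\fa=0$ and under the intersection property, the next statement is \cite[Theorem~3.1]{Y1}. Our proof is different.

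\begin{prop}\label{J}
For every monomial ideal $\fa$, there is a quasi-isomorphism $J^\bullet(R/\fa)\to\Cc(R/\fa)^\circ$ of complexes of $R/\fa$-modules.
\end{prop}

\begin{proof}
\noindent\emph{Step} 1. A chain map $\lambda:\Cc(R)\to L^\bullet$.

Put $F_\s:=\{j\mid a_j\in M_\s\}$. For $\s\ne\emptyset$ this set is nonempty, so the augmented chain complex of the simplex on $F_\s$ is exact. By induction on $r(\s)$, we can therefore choose chains
$$\mu(\s)=\sum_{F\subset F_\s,\ \#F=r(\s)}\mu_{\s,F}\,F$$
with $\mu(\emptyset)=\emptyset$ and $\partial\mu(\s)=\sum_\tau\varepsilon(\s,\tau)\mu(\tau)$. For $F\subset F_\s$ there is a natural map $R_F\to R_\s$. These maps, multiplied by $\mu_{\s,F}$, define a chain map $\lambda$ with $\lambda^0=\mathrm{id}_R$.

\smallskip
\noindent\emph{Step} 2. Graded modules.

Fix $\rho\in\cell$. On the category of $\kk[M_\rho]$-modules, both $\Cc(-)$ and $L^\bullet\otimes_R-$ compute $H^i_\m(-)$; for the latter see \cite[Theorem~6.2.5]{BH}. Thus $\lambda$ induces a morphism of universal $\delta$-functors which is the identity on $H^0$. Hence $\lambda\otimes N$ is a quasi-isomorphism for each $\kk[M_\rho]$-module $N$.

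Grade $S$ by $\ZZ M_\rho\oplus\ZZ$, with $\deg x_j=(a_j,0)$ for $j\in F_\rho$ and $\deg x_j=(0,1)$ otherwise. A finitely generated $\ZZ M_\rho$-graded $\kk[M_\rho]$-module $N$ is then a graded $S$-module, and $\lambda\otimes N$ preserves degrees. By Lemma~\ref{graded}, the transpose of $\lambda\otimes N$ gives a quasi-isomorphism
\begin{equation}\label{gradedcase}
(L^\bullet\otimes_RN)^\vee\longrightarrow\Cc(N)^\vee\subset\Cc(N)^\circ .
\end{equation}

\smallskip
\noindent\emph{Step} 3. The general case.

Each $e_\s^v$ is a homogeneous functional on $L^\bullet\otimes_R\kk[M_\rho]$ for some $\rho$. So the transpose of $\lambda$ sends $J^\bullet$ into $\Cc(R)^\circ$. It also sends $J^\bullet(R/\fb)$ into $\Cc(R/\fb)^\circ$ for every monomial ideal $\fb$.

List the cells $\rho_1,\rho_2,\dots$ in order of nonincreasing dimension. Let $\fb_j$ be the ideal spanned by $\fa$ and the monomials with support in $\{\rho_1,\dots,\rho_j\}$. By \eqref{product}, $N=\fb_j/\fb_{j-1}$ is a graded $\kk[M_{\rho_j}]$-module. Its localizations have graded pieces of dimension at most one, so $J^\bullet(N)=(L^\bullet\otimes_RN)^\vee$. The induced map $J^\bullet(N)\to\Cc(N)^\circ$ is \eqref{gradedcase}, and the five lemma completes the proof.
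\end{proof}

\section{Cone decompositions}

The following notion is a relative of the decompositions of Stanley \cite{St}. We use interiors of possibly non-simplicial cones, and we impose an order condition. Fix an ideal $U\subset|\MM|$.

\begin{dfn}\label{cone dec}
A \emph{$\s$-piece} is a subset of $\St(\s)$ of the form $b+W_\s$ with $b\in Q_\s$. A \emph{cone decomposition} of $|\MM|\setminus U$ is a partition $|\MM|\setminus U=\bigsqcup_{\s\in\cell}\Omega_\s$ such that, for every $\s$,
\begin{enumerate}
\item $\Omega_\s=\bigsqcup_{b\in B_\s}(b+W_\s)$ is a finite, possibly empty, disjoint union of $\s$-pieces;
\item $V_\s:=U\cup\bigcup_{\tau\ge\s}\Omega_\tau$ is an ideal.
\end{enumerate}
\end{dfn}

Two $\s$-pieces in the same $\s$-coset intersect. So the elements of $B_\s$ lie in distinct cosets.

Let $\Gamma\subset M_\rho-M_\s$ be a $\s$-coset and let $g\in M_\rho\setminus M_\s$. We then write $\Gamma\prec\Gamma+g$. This relation has no cycles. Indeed, supports can only grow along it, so a cycle would lie in a single $M_\rho-M_\s$. A linear form which is nonnegative on $C_\rho$ and vanishes there exactly on $C_\s$ would increase strictly along the cycle.

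\begin{prop}\label{existence}
For every ideal $U$, the set $|\MM|\setminus U$ has a cone decomposition.
\end{prop}

\begin{proof}
We treat the cells in order of nonincreasing dimension. We choose the $\Omega_\s$ disjoint from one another and from $U$, satisfying (1) and (2), and so that $V_\s$ contains a multiple of $c_\s$. At the end $0\in V_\emptyset$, whence $V_\emptyset=|\MM|$ as required.

Suppose that the cells before $\s$ have been treated, and consider the ideal $V:=U\cup\bigcup_{\tau>\s}V_\tau$. Fix a finite set of generators of each $M_\rho$.

\smallskip
\noindent\emph{Step} 1. The ideal $V$ meets all but finitely many $\s$-cosets.

Let $\rho\ge\s$, and let $g_1,\dots,g_l$ be the generators of $M_\rho$ outside $M_\s$. Then $g_j+c_\s$ has support $\tau>\s$. Since $V_\tau$ contains a multiple of $c_\tau$, \eqref{deep} gives $m\ge1$ with $m(g_j+c_\s)\in V$ for all $j$. Each coset in $M_\rho-M_\s$ contains an element $\sum n_jg_j$ with $n_j\in\NN$. If some $n_j\ge m$, then $\sum n_jg_j+mc_\s\in V\cap\St(\s)$. This leaves finitely many cosets.

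\smallskip
\noindent\emph{Step} 2. Choice of the pieces.

Start with $Z:=V$. As long as some $\s$-coset is not met by the ideal $Z$, take such a coset $\Gamma$ which is maximal for $\prec$, and take $b\in\Gamma$. Consider the finitely many pairs $(\rho,g)$ with $\Gamma\subset M_\rho-M_\s$ and $g$ a generator of $M_\rho$ outside $M_\s$. For each of them, $Z$ meets $\Gamma+g$ by maximality. By \eqref{deep}, after adding a large multiple of $c_\s$ to $b$, we have
$$b+W_\s\subset\St(\s)\qquad\text{and}\qquad b+g+W_\s\subset Z\quad\text{for all these pairs}.$$
As $W_\s+M_\s\subset W_\s$, the set $Z\cup(b+W_\s)$ is an ideal. Put $b$ into $B_\s$, and replace $Z$ by this ideal.

By Step 1 the process stops. The final ideal is $V_\s$. It meets the coset $\ZZ M_\s$, so it contains a multiple of $c_\s$.

\smallskip
\noindent\emph{Step} 3. Disjointness.

The new pieces are disjoint from each other and from $V$. Suppose that an element $a$ of a new piece lies in an earlier $\Omega_\tau$. All the elements $a+mc_\s$ with $m\ge0$ lie in $V_\tau\setminus V$. Hence two of them lie in the same $\upsilon$-piece, for some earlier cell $\upsilon$. Both $\s$ and $\upsilon$ are faces of $\supp a$, and a positive multiple of $c_\s$ belongs to $\ZZ M_\upsilon$. Therefore $\s<\upsilon$. But then that $\upsilon$-piece lies in $V$, a contradiction.
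\end{proof}

\section{Dualizing complexes}

We use a simple case of Deligne's d\'ecalage \cite[\S1.3]{De}.

\begin{lem}\label{decalage}
Let $0=X_{-1}\subset X_0\subset\dots\subset X_d=X$ be complexes of modules. Assume that each $X_i/X_{i-1}$ vanishes in degrees $<-i$ and has cohomology only in degree $-i$. Then the modules
$$Y^{-i}:=\{\,x\in X_i^{-i}\mid\partial x\in X_{i-1}\,\}\qquad(0\le i\le d)$$
form a quasi-isomorphic subcomplex of $X$, and $Y^{-i}\cong H^{-i}(X_i/X_{i-1})$.
\end{lem}

\begin{proof}
Clearly $\partial Y^{-i}\subset Y^{-i+1}$. Since $X_{i-1}^{-i}=0$, the module $Y^{-i}$ is the module of cycles of $X_i/X_{i-1}$ in degree $-i$, and there are no nonzero boundaries in that degree. So the inclusions $Y^{\ge-i}\subset X_i$ induce quasi-isomorphisms $Y^{-i}[i]\to X_i/X_{i-1}$. Now use induction on $i$.
\end{proof}

Recall the theorems of Hochster, Danilov and Stanley \cite[Theorem~6.3.5]{BH}: the ring $\kk[\oM_\s]$ is Cohen--Macaulay, and its canonical module is the ideal $\kk[W_\s]$ spanned by $W_\s$. The next result, together with Proposition~\ref{existence}, is Theorem~\ref{intro1}.

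\begin{thm}\label{main}
Let $\fa$ be the monomial ideal spanned by $U$, and fix a cone decomposition of $|\MM|\setminus U$. Let $I_\s$ be the span of the $e_\s^v$ with $v\in\oM_\s-b$ and $b\in B_\s$. Then the modules $I^{-i}=\bigoplus_{r(\s)=i}I_\s$ form a subcomplex of $J^\bullet(R/\fa)$ which is quasi-isomorphic to $D^\bullet_{R/\fa}$. Each $I_\s$ is an iterated extension of $\#B_\s$ copies of $\kk[\oM_\s]$.
\end{thm}

\begin{proof}
\noindent\emph{Step} 1. A filtration.

Let $\fa_i$ be the ideal spanned by $U$ and the $\Omega_\s$ with $r(\s)\ge i$. Then $\fa_0=R$, and $\fa_i=\fa$ for large $i$. Condition (2) of Definition~\ref{cone dec} gives a decomposition of $R$-modules
$$\fa_i/\fa_{i+1}=\bigoplus_{r(\s)=i}N_\s,$$
where $N_\s$ has the basis $\Omega_\s$.

A monomial $t^c$ with $c\in M_\s$ acts on each piece of $\Omega_\s$ by translation. If $c\notin M_\s$, then by \eqref{product} it sends a monomial in a coset $\Gamma$ to a sum of monomials in cosets $\Gamma'\succ\Gamma$. We add the pieces one at a time, taking larger cosets first. This filters $N_\s$ by monomial submodules. The factor $P_b$ with basis $b+W_\s$ is isomorphic to the $\kk[M_\s]$-module $\kk[W_\s]$.

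Let $i=r(\s)$. The module $P_b$ is Cohen--Macaulay of dimension $i$, and $P_b[y_\tau^{-1}]=0$ unless $\tau\le\s$. Hence $J^\bullet(P_b)=(L^\bullet\otimes_RP_b)^\vee$ vanishes in degrees $<-i$ and has cohomology only in degree $-i$. The same follows for $J^\bullet(N_\s)$ and for $J^\bullet(\fa_i/\fa_{i+1})$.

Thus Lemma~\ref{decalage} applies to $X_i:=J^\bullet(R/\fa_{i+1})$. It gives a quasi-isomorphic subcomplex $Y^\bullet\subset J^\bullet(R/\fa)$. By Proposition~\ref{J} and Theorem~\ref{restricted}, $Y^\bullet$ is quasi-isomorphic to $D^\bullet_{R/\fa}$.

\smallskip
\noindent\emph{Step} 2. Identification of $Y^\bullet$.

The module $X_i^{-i}=\bigoplus_{r(\s)=i}J^{-i}(N_\s)$ has the basis
$$\{\,e_\s^v\mid r(\s)=i,\ b\in B_\s,\ -v\in b+\ZZ M_\s\,\}.$$
Its submodule $Y^{-i}$ is the direct sum of the kernels of $J^{-i}(N_\s)\to J^{-i+1}(N_\s)$. The kernel for $\s$ consists of those functionals in $J^{-i}(N_\s)$ which vanish on the image of $N_\s[y_\tau^{-1}]$ for every facet $\tau$ of $\s$.

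This image is spanned by the monomials with exponents in $b+W_\s+\ZZ M_\tau$, $b\in B_\s$. Let $\ell_\tau$ be a linear form which is nonnegative on $C_\s$ and defines the facet $C_\tau$. The forms of the other facets are positive at $c_\tau$, so
$$W_\s+\ZZ M_\tau=\{\,w\in\ZZ M_\s\mid\ell_\tau(w)>0\,\}.$$
The complement in $\ZZ M_\s$ of the union of these sets is $-\oM_\s$. Therefore the kernel is spanned by the $e_\s^v$ with $-v\in b-\oM_\s$. It equals $I_\s$, and so $Y^\bullet=I^\bullet$.

Finally, the filtration of $N_\s$ induces a filtration of $I_\s=H^{-i}(J^\bullet(N_\s))$ with factors $H^{-i}(J^\bullet(P_b))$. By the same computation, such a factor has the basis $\{e_\s^v\mid v\in\oM_\s-b\}$. The monomials of $M_\s$ act on it by translation and all others act as zero, so it is isomorphic to $\kk[\oM_\s]$.
\end{proof}

\begin{rem}
Suppose that all $M_\s$ are seminormal. Then $M_\s\cap\relint C_\s=W_\s$ by \cite[Theorem~4.3]{RR}, so for $U=\emptyset$ we may take $B_\s=\{0\}$. For $v\in\oM_\s$, the condition $v\in M_\tau-M_\s$ in \eqref{diff} means $v\in\oM_\tau$. Thus $I_\s=\kk[\oM_\s]$, and the differential is the signed sum of the projections. This is the complex of \cite{Y3}, and in the normal case it is \eqref{OY}.
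\end{rem}

\begin{exmp}
Let $M\subset\NN^2$ be generated by $(4,0),(3,1),(1,3),(0,4)$. Then $\oM=\{(p,q)\in\NN^2\mid p+q\in4\ZZ\}$ and $M=\oM\setminus\{(2,2)\}$, so $M$ is not seminormal. Write $\s$ for the whole cone, and $\tau,\tau'$ for the horizontal and the vertical ray. A cone decomposition is given by
\begin{gather*}
B_\s=\{(2,2)\},\qquad B_\emptyset=\{(0,0)\},\\
B_\tau=\{(0,0),(-1,1),(2,2)\},\qquad B_{\tau'}=\{(0,0),(1,-1),(2,2)\}.
\end{gather*}
Thus $I^{-2}\cong\kk[\oM]$, $I^0=\kk$, and $I^{-1}$ is built from six polynomial rings in one variable. In degree $v=(-2,-2)$ the complex is $\kk\to\kk^2\to0$. Its cohomology there is dual to the class in $H^1_\m(\kk[M])$ given by the missing point.
\end{exmp}

We now turn to the converse direction: a finite Cohen--Macaulay model forces a filtration of the kind used above.

\begin{prop}\label{converse}
Let $N$ be a finitely generated module over $S=\kk[x_1,\dots,x_n]$. Assume that $\Hom_S(N,D_S^\bullet)$ is quasi-isomorphic to $0\to I^{-d}\to\dots\to I^0\to0$, where each $I^{-i}$ is zero or a finitely generated Cohen--Macaulay module of dimension $i$. Then there is a filtration $N=N_0\supset\dots\supset N_{d+1}=0$ with $N_i/N_{i+1}\cong\Ext_S^{n-i}(I^{-i},S)$.
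\end{prop}

\begin{proof}
Write $(-)^\dagger=\RHom_S(-,D_S^\bullet)$. Then $(I^{-i}[i])^\dagger$ is the module $\Ext_S^{n-i}(I^{-i},S)$ placed in degree $0$. Dualize the triangles $I^{>-i}\to I^{\ge-i}\to I^{-i}[i]$. By induction on $i$, each $(I^{\ge-i})^\dagger$ is a module in degree $0$, and
$$0\to\Ext_S^{n-i}(I^{-i},S)\to(I^{\ge-i})^\dagger\to(I^{>-i})^\dagger\to0$$
is exact. Since $(I^\bullet)^\dagger\cong N$, the assertion follows.
\end{proof}

\begin{exmp}\label{curve}
For $R=\kk[t^2,t^5]$, we may decompose the semigroup as $\{4,5,\dots\}\sqcup\{0\}\sqcup\{2\}$. This gives $I^{-1}=t^{-3}\kk[t]$, and $I^0$ is a nonsplit extension of $\kk$ by $\kk$.

No model has $I^{-1}$ a direct sum of copies of $\kk[t]$ and $I^0$ semisimple. Otherwise Proposition~\ref{converse} would give an ideal $N_1\cong\kk[t]$ with $R/N_1$ semisimple. Such an ideal lies in the conductor $t^4\kk[t]$, but $R/t^4\kk[t]$ is not reduced.
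\end{exmp}

\section{Binomial ideals}

Throughout this section, $S=\kk[x_1,\dots,x_n]$. An ideal is \emph{binomial} if it is generated by polynomials with at most two terms.

We call a prime $\p\subset S$ \emph{toric} if it is the kernel of a $\kk$-algebra map $\pi:S\to K[\ZZ^r]$, where $K$ is a finite extension of $\kk$, and each $\pi(x_j)$ is a scalar multiple, possibly zero, of a Laurent monomial. We always choose $\pi$ so that $K[\ZZ^r]$ is the localization of $S/\p$ at its nonzero homogeneous elements. Then $r=\dim S/\p$. Let $C$ be the cone spanned by the degrees of the nonzero $\pi(x_j)$; it may contain lines. Set
$$A_\p:=K[\ZZ^r\cap C],\qquad\omega_\p:=K[\ZZ^r\cap\relint C].$$
The ring $A_\p$ is normal, and it is integral and birational over $S/\p$, so it is the normalization of $S/\p$. It is a Laurent polynomial ring over a positive normal semigroup ring. Hence it is Cohen--Macaulay with canonical module $\omega_\p$. Its Picard group is trivial \cite[\S\S3.3--3.4]{Fu}, so the canonical module is unique up to isomorphism. Therefore
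\begin{equation}\label{blockdual}
\RHom_S(\omega_\p,D_S^\bullet)\cong A_\p[r],\qquad\RHom_S(A_\p,D_S^\bullet)\cong\omega_\p[r].
\end{equation}

\begin{thm}\label{binomial}
For a finitely generated $S$-module $N$, the following are equivalent.
\begin{itemize}
\item[(a)] $N$ has a finite filtration with factors $S/\p$, where the primes $\p$ are toric.
\item[(b)] $\Hom_S(N,D_S^\bullet)$ is quasi-isomorphic to a complex $I^\bullet$ in which $I^{-i}$ is a finite direct sum of modules $I_\p$, where $\p$ is toric, $\dim S/\p=i$, and $I_\p$ is an iterated extension of $A_\p$.
\end{itemize}
In this case $I^\bullet$ can be chosen to be a subcomplex of $\Hom_S(N,D_S^\bullet)$. The conditions hold for $N=S/\fb$ whenever $\fb$ is a binomial ideal.
\end{thm}

This contains Theorem~\ref{intro2}. Let $\cT$ be the class of modules having a finite filtration with factors $\omega_\p$, $\p$ toric. It is closed under extensions.

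The first two lemmas are variants of known arguments: see the toral modules of Dickenstein, Matusevich and Miller \cite{DMM}, and the cellular ideals of Eisenbud and Sturmfels \cite{ES}.

\begin{lem}\label{bounded}
Let $S$ be graded by a finitely generated abelian group, with homogeneous variables. Let $N$ be a finitely generated graded module whose graded pieces have bounded $\kk$-dimension. Then $N$ belongs to $\cT$ and satisfies {\rm(a)}. Consequently, $\cT$ is exactly the class of modules satisfying {\rm(a)}.
\end{lem}

\begin{proof}
Dividing the group by its torsion preserves the hypothesis, so we may assume that it is free. If $N\neq0$, it contains a shifted copy of $S/\p$ for a graded prime $\p$. The homogeneous localization of $S/\p$ has the form $K[\ZZ^r]$ for a field $K$. Any finitely many elements of $K$ have a common homogeneous denominator. So the bound on the graded pieces gives $[K:\kk]<\infty$, and $\p$ is toric.

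Multiplication by a nonzero homogeneous element of the conductor of $S/\p\subset A_\p$ embeds $\omega_\p$ into $S/\p$. Thus $N$ has a graded submodule isomorphic to $S/\p$, and one isomorphic to $\omega_\p$. The quotients satisfy the hypothesis again, and noetherian induction proves the first assertion. The second follows by applying the first to $S/\p$ and to $\omega_\p$.
\end{proof}

\begin{lem}\label{binomialT}
If $\fb$ is a binomial ideal, then $S/\fb\in\cT$.
\end{lem}

\begin{proof}
We use noetherian induction, and may assume $\fb\ne S$. Choose a monomial $x^u\notin\fb$ for which $\fb':=(\fb:x^u)$ is maximal. This ideal is binomial \cite[Corollary~1.7]{ES}. By maximality, the variables $x_j$ ($j\in F$) which are not in $\fb'$ are nonzerodivisors modulo $\fb'$.

So $S/\fb'$ embeds in $(S/\fb')_F$. The latter is the quotient of $\kk[\ZZ^F]$ by elements $x^w-\gamma_w$ with $\gamma_w\in\kk\setminus\{0\}$. It is graded by the quotient of $\ZZ^F$ by these $w$, and its graded pieces have dimension at most one. Hence $S/\fb'\in\cT$ by Lemma~\ref{bounded}. Now use the exact sequence
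$$0\to S/\fb'\xrightarrow{\ x^u\ }S/\fb\to S/(\fb+(x^u))\to0.\qedhere$$
\end{proof}

A filtration as in the definition of $\cT$ may have its factors in any order, whereas Lemma~\ref{decalage} needs those of largest dimension at the bottom. The next lemma allows us to reorder them without leaving $\cT$.

\begin{lem}\label{separate}
Let $\p,\q$ be toric primes with $\q\not\subset\p$. Then there is $f\in\q\setminus\p$ with $\omega_\p/f\omega_\p\in\cT$.
\end{lem}

\begin{proof}
Let $\pi:S\to\Lambda:=K[\ZZ^r]$ and $\pi':S\to K'[\ZZ^{r'}]$ define $\p$ and $\q$. We first find $f\in\q\setminus\p$ such that $\pi(f)$ is either a single term, or of the form $t^\alpha h(t^\delta)$ with $\delta\neq0$ and $h$ a polynomial in one variable over $K$.

If some variable lies in $\q\setminus\p$, take it. Otherwise every monomial outside $\p$ is also outside $\q$. Suppose that two such monomials $x^u,x^v$ have the same degree under $\pi'$ and different degrees under $\pi$. Let $g$ be the minimal polynomial over $\kk$ of $\pi'(x^u)/\pi'(x^v)\in K'$, and let $m=\deg g$. Then $f:=x^{mv}g(x^u/x^v)$ is as required. If there is no such pair, give the variables in $\q$ degree $0$ for $\pi'$, and take any $f\in\q\setminus\p$ which is homogeneous for $\pi'$. Then $\pi(f)$ is a single term.

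If $\pi(f)$ is a single term, Lemma~\ref{bounded} applies to $\omega_\p/f\omega_\p$. In the other case, put $\omega':=\{z\in\Lambda\mid fz\in\omega_\p\}$ and consider the exact sequence
$$0\to\omega'/\omega_\p\xrightarrow{\ f\ }\omega_\p/f\omega_\p\to\Lambda/f\Lambda .$$
The module $\Lambda/f\Lambda$ is graded by $\ZZ^r/\ZZ\delta$, with pieces of $K$-dimension at most $\deg h$. The image of the last map is a finitely generated graded submodule, so it lies in $\cT$.

The Newton polytope of $fz$ is the Minkowski sum of those of $\pi(f)$ and $z$, and $\relint C$ is convex. Hence every term of an element of $\omega'$ lies in $\omega'$. So $\omega'/\omega_\p$ is $\ZZ^r$-graded with pieces of $K$-dimension at most one. It is finitely generated, being a submodule of $\omega_\p/f\omega_\p$. Thus it also lies in $\cT$, and so does $\omega_\p/f\omega_\p$.
\end{proof}

\begin{prop}\label{reorder}
Let $N\in\cT$ and $\dim N\le i$. Then $N$ has a submodule $P=\bigoplus_\p P_\p$ such that $N/P$ lies in $\cT$ and is zero or of dimension $<i$. Here $\p$ runs over finitely many toric primes with $\dim S/\p=i$, and $P_\p$ is an iterated extension of $\omega_\p$.
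\end{prop}

\begin{proof}
We use induction on the length of a filtration. Take an exact sequence $0\to N'\to N\to\omega_\p\to0$ where $N'$ has a shorter filtration, and let $P'=\bigoplus P'_\q\subset N'$ be given by induction. If $\dim S/\p<i$, take $P=P'$.

Assume $\dim S/\p=i$; we allow $P'_\p=0$. The module $N'/P'_\p$ has a filtration with factors $\omega_{\q_1},\dots,\omega_{\q_l}$, where $\q_j\ne\p$ and $\dim S/\q_j\le i$. Thus $\q_j\not\subset\p$. Choose $f_j\in\q_j\setminus\p$ by Lemma~\ref{separate}, and put $f:=f_1\cdots f_l$. Then $fN'\subset P'_\p$, and $f$ is a nonzerodivisor on $\omega_\p$. Moreover $\omega_\p/f\omega_\p$ is filtered by the modules $\omega_\p/f_j\omega_\p$, so it lies in $\cT$ and is zero or of dimension $<i$.

Set $P_\p:=P'_\p+fN$, and $P_\q:=P'_\q$ for $\q\ne\p$. If $z\in N$ and $fz\in N'$, then $z\in N'$, and so $fz\in P'_\p$. Hence $P_\p\cap N'=P'_\p$ and $P_\p/P'_\p\cong f\omega_\p\cong\omega_\p$. It follows that the sum $P$ of all the $P_\q$, including $P_\p$, is direct, and that
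$$0\to N'/P'\to N/P\to\omega_\p/f\omega_\p\to0$$
is exact. This proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binomial}]
Assume (a), so that $N\in\cT$, and put $d=\dim N$. Applying Proposition~\ref{reorder} for $i=d,d-1,\dots,0$, we get a filtration $N=N_0\supset\dots\supset N_{d+1}=0$ in which $N_i/N_{i+1}=\bigoplus_{\dim S/\p=i}P_\p$.

Set $X_i:=\Hom_S(N/N_{i+1},D_S^\bullet)$. Then $X_i/X_{i-1}=\Hom_S(N_i/N_{i+1},D_S^\bullet)$ vanishes in degrees $<-i$, because $\dim N_i/N_{i+1}\le i$. By \eqref{blockdual}, it has cohomology only in degree $-i$. This cohomology is $\bigoplus_\p I_\p$, where $I_\p:=\Ext_S^{n-i}(P_\p,S)$ is an iterated extension of $A_\p$. Lemma~\ref{decalage} now gives a subcomplex as in (b).

Conversely, (b) implies $N\in\cT$ by Proposition~\ref{converse} and \eqref{blockdual}. So (a) holds by Lemma~\ref{bounded}. The last assertion is Lemma~\ref{binomialT}.
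\end{proof}

\begin{exmp}\label{limits}
(1) Unlike Theorem~\ref{intro1}, Theorem~\ref{intro2} needs primes which are not generated by monomials. In $R=\kk[x,y,z]/(x^2,xy-xz)$, the annihilator of $x$ is $\q=(x,y-z)$, and $\dim R/\q=1$. Since $R_\q$ has depth zero, $H^{-1}(D_R^\bullet)_\q\ne0$. Hence $I_\q\ne0$ in every model.

(2) Let $R$ be a factorial affine domain of dimension $d$ which is not Cohen--Macaulay; see Bertin \cite{Be} for an example. Then $D_R^\bullet$ is not quasi-isomorphic to any complex in which each $I^{-i}$ is zero or a finitely generated Cohen--Macaulay module of dimension $i$. Otherwise Proposition~\ref{converse} would give a nonzero ideal $N_d$ which is a maximal Cohen--Macaulay module. It would be divisorial, hence principal, and $R$ would be Cohen--Macaulay. Thus, while Theorem~\ref{restricted} holds for all finitely generated algebras, the finite description does not.
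\end{exmp}

\end{document}
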